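\documentclass[english]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\e}{\varepsilon}

\title{Solitary water waves without any symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the three dimensional gravity-capillary water wave problem, in infinite or large finite depth, has fully localized solitary waves whose free surface is invariant under no isometry of the horizontal plane except the identity. Arbitrarily many non congruent waves of this kind can travel at the same speed.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with waves travelling at constant speed $c$ on the surface of a three dimensional perfect fluid in irrotational motion, under the action of gravity and surface tension. We choose units in which density, gravity and surface tension are equal to $1$. The fluid fills the domain
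\[
\Omega_\eta:=\{(x,y)\in\R^2\times\R \,:\, -h<y<\eta(x)\},
\]
where $h\in(0,\infty]$. If the velocity potential in the frame of the wave is written as $-c\,(x_1+\varphi)$, the equations are
\begin{equation}\label{eq:neu}
\left\{
\begin{array}{rlll}
\Delta\varphi&=&0&\text{in }\Omega_\eta,\\
\partial_y\varphi&=&0&\text{on } y=-h \quad(\text{if } h<\infty),\\
\partial_y\varphi-\nabla\eta\cdot\nabla_x\varphi&=&\partial_1\eta&\text{on } y=\eta,
\end{array}\right.
\end{equation}
together with Bernoulli's condition
\begin{equation}\label{eq:ber}
\eta-{\rm div}\Big(\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}\Big)+c^2\Big(\partial_1\varphi+\frac12|\nabla\varphi|^2\Big)=0\qquad\text{on } y=\eta .
\end{equation}
A {\em fully localized solitary wave} is a smooth solution with $\eta\not\equiv0$, $\eta\in H^2(\R^2)$ and $\nabla\varphi\in L^2(\Omega_\eta)$, for which $\eta$ and $\nabla\varphi$ tend to $0$ at infinity in every direction. We look for such waves below the least phase speed $c_h$ of linear waves, given by
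\[
c_h^2:=\inf_{k>0}\,\frac{(1+k^2)\tanh(hk)}{k}.
\]
For large $h$, the infimum is attained at some $k_h$, and $(k_h,c_h^2)$ tends to $(k_\infty,c_\infty^2)=(1,2)$ as $h\to\infty$.

We recall the results which are closest to ours. For strong surface tension (small $h$ in our units), fully localized solitary waves were found by Groves and Sun \cite{GS}, and later by Buffoni, Groves, Sun and Wahl\'en \cite{BGSW}. Weak surface tension and finite depth were treated by Buffoni, Groves and Wahl\'en \cite{BGW1}. These three proofs are variational. In infinite depth, Buffoni, Groves and Wahl\'en \cite{BGW2} obtained two waves for each $c$ slightly less than $c_\infty$. Both are even in $x_1$ and in $x_2$. They are wave packets whose envelope is, after a scaling, close to $\pm u_0$, where $u_0$ is the positive radial solution of
\begin{equation}\label{eq:nls}
\Delta u-u+|u|^2u=0\qquad\text{in }\R^2 .
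\end{equation}

Whether steady waves have to be symmetric is an old problem. For two dimensional supercritical solitary gravity waves, symmetry is a theorem of Craig and Sternberg \cite{CS}. With surface tension, Zufiria \cite{Z} found numerical evidence of symmetry breaking in two dimensions, and M\ae hlen and Svensson Seth \cite{MS} proved the existence of asymmetric periodic waves for the capillary-gravity Whitham equation. In three dimensions, Wang and Vanden-Broeck \cite{WV} computed nonsymmetric localized solutions of a model equation. For (\ref{eq:neu})--(\ref{eq:ber}), however, no fully localized wave has, to our knowledge, been shown to lack either of the two reflection symmetries of the problem. This leaves the question~:

\begin{center}
{\em Must a fully localized solitary water wave have some symmetry ?}
\end{center}

We show that it need not.

\begin{theorem}\label{th:main}
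For every integer $n\geq1$, there exist $h_n<\infty$ and $\e_n>0$ such that the following holds. If $h\in[h_n,\infty]$ and $c^2=(1-\e^2)\,c_h^2$ with $0<\e<\e_n$, then (\ref{eq:neu})--(\ref{eq:ber}) has $n$ pairwise non congruent fully localized solitary waves, for each of which the identity is the only isometry $\gamma$ of $\R^2$ satisfying $\eta\circ\gamma=\eta$.
\end{theorem}

The idea behind the proof is due to Ao, Musso, Pacard and Wei \cite{AMPW}. They obtained real solutions of (\ref{eq:nls}) with no symmetry by placing copies of $\pm u_0$ along the edges of a balanced planar network. We use solutions of this type as envelopes. For this purpose they must survive a perturbation of (\ref{eq:nls}) which preserves neither real functions, nor rotations, nor changes of phase.

We say that a solution $u\in H^2(\R^2;\C)$ of (\ref{eq:nls}) is {\em nondegenerate} if
\[
iu,\qquad \partial_1u,\qquad\partial_2u,\qquad x_1\partial_2u-x_2\partial_1u
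\]
form a basis, over $\R$, of the space of {\em complex valued} $H^2$ solutions of the linearized equation.

\begin{theorem}\label{th:nls}
Equation (\ref{eq:nls}) has nondegenerate solutions $u$, of arbitrarily large $L^2$ norm, such that $|u|$ is invariant under no isometry except the identity.
\end{theorem}

Ao, Musso and Wei \cite{AMW} proved nondegeneracy, with respect to real perturbations, for the solutions with dihedral symmetry of Musso, Pacard and Wei \cite{MPW}. Theorem~\ref{th:nls} does not follow from \cite{AMPW} or \cite{AMW}, and we prove it in full.

\section{Description of the proof and comments}

Two distant bumps $e^{i\theta}u_0(\cdot-z)$ and $e^{i\theta'}u_0(\cdot-z')$ have an interaction energy close to
\[
-\Psi(|z-z'|)\cos(\theta-\theta'),\qquad \Psi:=c_0K_0 .
\]
Here $K_0$ is the modified Bessel function and $c_0>0$ is a constant, defined in section~5. A straight row of bumps of equal sign is therefore under tension, and a row with alternating signs is under compression. As in \cite{AMPW}, rows can be assembled into an equilibrium if their tensions balance at the vertices of a network. A second observation of \cite{AMPW} is that the spacing in a row depends on the logarithm of its tension. This supplies the parameter needed to fit a whole number of bumps on every edge.

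The phases bring a new difficulty. At leading order, the Hessian of the energy with respect to the phases is the stress matrix of the network. This matrix is degenerate for {\em every} balanced network, because the balancing condition says that linear functions lie in its kernel. We will see that the logarithmic correction of the spacings removes this degeneracy too.

In section~3 we study an explicit network, a variant of the one in \cite{MPW}. All its angles exceed $\pi/3$, so the sub-networks of \cite{AMPW} are not needed. The network is symmetric, and the symmetry is destroyed in section~4 by putting different numbers of bumps on different edges. Theorem~\ref{th:nls} is proved in section~5.

In sections~6 and~7 we reduce the water wave problem to a perturbation of (\ref{eq:nls}). The splitting of frequencies and the fixed point form of the reduced equation follow \cite{BGW1,BGW2}. We give a complete derivation, since we need a version which is variational, uniform in the depth and free of symmetry assumptions. In section~8, the orientation and the phase of the envelope are found by maximizing a function on a torus. This is the classical method of perturbation from a manifold of critical points, see \cite{ACE}.

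\section{A planar network}

\subsection{Definition and basic properties}
We identify $\R^2$ with $\C$ and set
\[
\omega:=e^{i\pi/4},\qquad s:=|\omega-1|=2\sin(\pi/8)<1 .
\]
The network $\mathscr N$ has the $16$ vertices $\mathscr V:=\{\omega^j,\,2\omega^j : j\in{\bf Z}/8\}$. Its $24$ edges $e$, with their lengths $l_e$ and weights $a_e$, are the following~:
\[
\begin{array}{llll}
\text{inner edges}&[\omega^j,\omega^{j+1}],&l_e=s,&a_e=1,\\
\text{spokes}&[\omega^j,2\omega^{j}],&l_e=1,&a_e=s,\\
\text{outer edges}&[2\omega^j,2\omega^{j+1}],\quad&l_e=2s,\quad&a_e=-1 .
\end{array}
\]
Edges with a common vertex make an angle of at least $3\pi/8$. At $\omega^j$, and also at $2\omega^j$, the unit vectors along the two sides of the octagon add up to $-s\,\omega^j$. Hence the network is {\em balanced}~:
\begin{equation}\label{eq:bal}
\sum_{q\,:\,[p,q]\text{ edge}}a_{[p,q]}\,\frac{q-p}{|q-p|}=0\qquad\text{for all } p\in\mathscr V .
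\end{equation}

If $f$ is a real or complex function on $\mathscr V$ and $e=[p,q]$, we write $f_e:=f(q)-f(p)$. We define
\[
w_e:=\frac{a_e}{l_e},\qquad \mathcal S(f):=\sum_e w_e\,|f_e|^2 .
\]
For $\dot P:\mathscr V\to\C$, we denote by $\dot l_e$ the first variation of the length of $e$ when the vertices move with velocity $\dot P$. In rigidity theory, property (iii) below is called prestress stability \cite{CW}.

\begin{lemma}\label{le:net}
The following statements hold~:
\begin{itemize}
\item[(i)] Every family of real weights satisfying (\ref{eq:bal}) is a multiple of $(a_e)$.
\item[(ii)] On real functions, the kernel of $\mathcal S$ consists of the affine functions.
\item[(iii)] If $\dot l_e=0$ for all $e$ and $\dot P$ is not an infinitesimal rigid motion, then $\mathcal S(\dot P)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Three pairwise non parallel edges meet at each vertex, so the weight of one of them determines the other two. As $\mathscr N$ is connected, (i) follows.

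By (\ref{eq:bal}), affine functions belong to the kernel of $\mathcal S$. On the $m$-th Fourier mode in $j\in{\bf Z}/8$, the form $\mathcal S$ has the matrix
\[
s\begin{pmatrix}1+t&-1\\-1&1-t/2\end{pmatrix},\qquad t:=\frac{\sin^2(m\pi/8)}{\sin^2(\pi/8)} .
\]
Its determinant $s^2\,t(1-t)/2$ vanishes only for $m=0,\pm1$, and then the rank is one. So the kernel has dimension $3$, which proves (ii).

In (iii), each edge rotates infinitesimally. Let $\alpha_j$, $\beta_j$ and $\gamma_j$ be the angular velocities of the $j$-th inner edge, spoke and outer edge. Going around the $j$-th trapezoid, we get
\[
(\alpha_j-2\gamma_j)(\omega^{j+1}-\omega^j)+\beta_{j+1}\,\omega^{j+1}-\beta_j\,\omega^j=0,
\]
so $\beta_j=\beta_{j+1}=2\gamma_j-\alpha_j$. By (ii), subtracting a rotation from $\dot P$ does not change $\mathcal S(\dot P)$, and we may assume that all $\beta_j$ vanish. Then $\alpha_j=2\gamma_j$ and
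\[
\mathcal S(\dot P)=s\sum_j(\alpha_j^2-2\gamma_j^2)=2s\sum_j\gamma_j^2 .
\]
This vanishes only if $\dot P$ is a translation.
\end{proof}

\subsection{Nondegenerate configurations}
A {\em configuration} is an element $\xi=(z_i,\theta_i)_i$ of the Euclidean space $(\C\times\R)^N$. We always assume that two of the points $z_i$ are at distance at least $2$. A function of $\xi$ is {\em invariant} if it is unchanged by direct isometries of the plane and by a common shift of the phases $\theta_i$. The orbits of this group have dimension $4$.

\begin{definition}
A critical point of an invariant function is {\em $\mu$-nondegenerate} if the kernel of the Hessian is the tangent space to the orbit, and all the other eigenvalues have absolute value at least $\mu$.
\end{definition}

\begin{lemma}\label{le:pert}
Let $f$ and $\tilde f$ be smooth invariant functions, and let $\xi^0$ be a $\mu$-nondegenerate critical point of $f$. Assume that, on the closed ball of center $\xi^0$ and radius $r\leq1/2$,
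\[
\|D^3f\|\leq\frac{\mu}{4r},\qquad \|D(\tilde f-f)\|\leq\frac{\mu r}{2},\qquad\|D^2(\tilde f-f)\|\leq\frac\mu4 .
\]
Then $\tilde f$ has a $\mu/2$-nondegenerate critical point in this ball. It is the only critical point in the ball which lies on the affine normal space to the orbit at $\xi^0$.
\end{lemma}

\begin{proof}
In the ball, $\|D^2\tilde f-D^2f(\xi^0)\|\leq\mu/2$. The contraction principle gives a unique critical point $\xi$ of the restriction of $\tilde f$ to the normal space. The generator of the rotations about the barycenter of $\xi^0$ has norm at least $\sqrt2$ at $\xi^0$, and changes by at most $r$ in the ball. The other three generators are constant, and are orthogonal to it at $\xi^0$. So the orbit of $\xi$ is transverse to the normal space, and $D\tilde f(\xi)=0$ by invariance. Finally, $D^2\tilde f(\xi)$ has at most four eigenvalues in $(-\mu/2,\mu/2)$, and the orbit accounts for them.
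\end{proof}

\subsection{The energy of the network}
Let $\ell$ be a large parameter. We define $d_e$ and $\nu^0_e$ by
\[
\Psi'(d_e)=|a_e|\,\Psi'(\ell),\qquad \nu_e^0:=l_e/d_e .
\]
Bessel's equation and the classical expansions of $K_0$ and $K_0'$ give
\begin{equation}\label{eq:bessel}
b(d):=\frac{d\,\Psi(d)}{|\Psi'(d)|}=d-\frac12+\mathcal O\Big(\frac1d\Big),\qquad \frac{d\,\Psi''(d)}{|\Psi'(d)|}=b(d)+1 .
\end{equation}
They also show that $\Psi$ and each of its derivatives have size $d^{-1/2}e^{-d}$. Thus $d_e=\ell$ on the two octagons, while on the spokes
\[
d_e=\ell+\lambda+\mathcal O(1/\ell),\qquad\lambda:=-\ln s>0 .
\]
Let $\sigma_e$ be the sign of $a_e$. For positive numbers $\nu=(\nu_e)$ and a configuration $(P,\Theta):\mathscr V\to\C\times\R$, we set
\[
E_\nu(P,\Theta):=-\frac1{|\Psi'(\ell)|}\sum_e\sigma_e\,\nu_e\,\Psi\Big(\frac{|P_e|}{\nu_e}\Big)\cos\Big(\frac{\Theta_e}{\nu_e}\Big).
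\]

\begin{proposition}\label{pr:macro}
There exists $\mu>0$ such that, for all large $\ell$, $({\rm Id},0)$ is a $\mu$-nondegenerate critical point of $E_{\nu^0}$.
\end{proposition}

\begin{proof}
The first variation is $\sum a_e\dot l_e$, which vanishes by (\ref{eq:bal}). By (\ref{eq:bessel}), the second variation is
\begin{equation}\label{eq:hess}
\sum_ew_e\Big(|\dot P_e|^2-(b(d_e)+2)\,\dot l_e^{\,2}\Big)+\sum_ew_e\,b(d_e)\,\dot\Theta_e^2 .
\end{equation}
We use the following fact, which is seen by taking a Schur complement. Let $B$ and $B'$ be quadratic forms on a finite dimensional space, with $B'$ nondegenerate on $\ker B$. Then $tB+B'+o(1)$ has a bounded inverse as $t\to\infty$.

We consider the second sum in (\ref{eq:hess}) modulo constants. It has the above form with
\[
t=b(\ell),\qquad B=\mathcal S,\qquad B'=\lambda s\sum_{\rm spokes}\dot\Theta_e^2 .
\]
By Lemma~\ref{le:net}(ii), $\ker B$ consists of the linear functions. On these $B'$ is positive definite, because the spokes span the plane.

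We consider the first sum modulo infinitesimal rigid motions. This time
\[
t=b(\ell)+2,\qquad B=-\sum_ew_e\,\dot l_e^{\,2},\qquad B'=\mathcal S(\dot P)-\lambda s\sum_{\rm spokes}\dot l_e^{\,2}.
\]
Now $\dot P\in\ker B$ exactly when the weights $w_e\dot l_e$ satisfy (\ref{eq:bal}). By Lemma~\ref{le:net}(i), this means that $\dot l_e=\tau\,l_e$ for some $\tau\in\R$. So $\dot P=\tau\,{\rm Id}+\dot P'$, where $\dot P'$ preserves all lengths at first order. Since ${\rm Id}$ is in the kernel of $\mathcal S$,
\[
B'(\dot P)=\mathcal S(\dot P')-8\lambda s\,\tau^2 .
\]
This form is nondegenerate by Lemma~\ref{le:net}(iii).
\end{proof}

The condition $\lambda\neq0$ was used twice. Its use for the positions corresponds to the closability condition of \cite{AMPW}.

\section{Construction of the approximate envelope}

In this section and the next, $C$ denotes constants independent of $\ell$.

\begin{proposition}\label{pr:conf}
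For all large $\ell$, there exist a configuration $\xi^0$ of $N$ points, with $\ell\leq N\leq\ell^C$, and a graph on these points, whose edges we call {\em links}, with the following properties~:
\begin{itemize}
\item[(i)] Linked points are at distance $\ell+\mathcal O(1)$. Any other two points are at distance at least $1.1\,\ell$.
\item[(ii)] The graph is obtained by dividing the edges of $\mathscr N$ into pairwise different numbers of links. The point corresponding to $p\in\mathscr V$ is $\kappa\,(p+o(1))$, where $\kappa\geq\ell$.
\item[(iii)] $\xi^0$ is an $\ell^{-C}e^{-\ell}$-nondegenerate critical point of
\[
E(\xi):=-\sum_{\{i,j\}\ {\rm link}}\Psi(|z_i-z_j|)\cos(\theta_i-\theta_j).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $\kappa:=\ell^{C_1}$, where $C_1\geq3$ is a large constant. We choose pairwise different even integers $n_e$ with $|n_e-\kappa\,\nu_e^0|\leq100$, and we set $\nu_e:=n_e/\kappa$.

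Within distance $\ell^{-3}$ of $({\rm Id},0,\nu^0)$, we have $|P_e|/\nu_e=d_e+o(1)$. In this region, the derivatives of order at most $3$ of $E_\nu(P,\Theta)$ with respect to $(P,\Theta,\nu)$ are therefore bounded by a fixed power of $\ell$. We apply Lemma~\ref{le:pert} to $E_{\nu^0}$ and $E_\nu$, taking first for $r$ a large negative power of $\ell$, and then $C_1$ large. We obtain a $\mu/2$-nondegenerate critical point $(P,\Theta)$ of $E_\nu$. Since $E_\nu$ is even in $\Theta$, uniqueness gives $\Theta=0$.

For each edge $e=[p,q]$, we divide the segment $[\kappa P(p),\kappa P(q)]$ into $n_e$ equal links. Along the outer edges the phases are alternately $0$ and $\pi$, starting and ending with $0$, which is possible as $n_e$ is even. All other phases are $0$. This defines $\xi^0$, and (ii) holds. The links on $e$ have length $d'_e=d_e+o(1)$. Property (i) follows, since the angles at the vertices are at least $3\pi/8-o(1)$ and $2\sin(3\pi/16)>1.11$.

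Any variation of $\xi^0$ splits uniquely into two parts. The first is an affine function of the index along each edge, and the second vanishes at the $16$ vertices. Along variations of the first kind, $E$ is equal to $\kappa\,|\Psi'(\ell)|\,E_\nu$, the positions and phases at the vertices being $\kappa P$ and $\kappa\Theta$. Along variations of the second kind, the first variation of $E$ vanishes, since all the links of one edge are identical. So $\xi^0$ is a critical point.

The contribution of the edge $e$ to the Hessian is $\sum_i q_e(\dot\xi_{i+1}-\dot\xi_i)$, where the quadratic form $q_e$ on $\R^3$ does not depend on $i$. In the longitudinal, transverse and phase directions,
\[
q_e=\sigma_e\,{\rm diag}\big(-\Psi''(d_e'),\,-\Psi'(d'_e)/d'_e,\ \Psi(d_e')\big).
\]
It follows that the two kinds of variations are orthogonal for the Hessian. On the second kind, the Hessian is a direct sum of multiples of discrete Dirichlet Laplacians, and its eigenvalues have absolute value at least $\ell^{-C}e^{-\ell}$. On the first kind, it is $\kappa\,|\Psi'(\ell)|\,D^2E_\nu$. The linear change of variables we have used, and its inverse, have norm at most $\ell^C$. This proves (iii).
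\end{proof}

For $|\xi-\xi^0|\leq1$, our approximate solution of (\ref{eq:nls}) is
\[
W_\xi:=\sum_{j=1}^NU_j,\qquad U_j:=e^{i\theta_j}\,u_0(\cdot-z_j).
\]

\section{Perturbation of the approximate envelope}

We regard $L^2(\R^2;\C)$ as a real Hilbert space. Solutions of (\ref{eq:nls}) are the critical points of
\[
\mathcal E(u):=\int_{\R^2}\Big(\frac12|\nabla u|^2+\frac12|u|^2-\frac14|u|^4\Big)dx .
\]
We use the following classical facts, see \cite{Kw,We}. The function $u_0$ is strictly decreasing in $|x|$, and it is $\mathcal O(e^{-|x|})$ together with all its derivatives. The kernel of $\mathcal E''(u_0)$ in $H^2(\R^2;\C)$ is spanned by $iu_0$, $\partial_1u_0$ and $\partial_2u_0$.

Let $T_\xi$ be the span of the $3N$ derivatives $\partial_aW_\xi$ with respect to the coordinates of $\xi$. Their Gram matrix is exponentially close to a diagonal matrix with entries independent of $\ell$. The error $\mathcal E'(W_\xi)$ is a sum of products of three bumps whose centers are not all the same. Hence
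\begin{equation}\label{eq:err}
\|\mathcal E'(W_\xi)\|_{L^2}+\|\mathcal E''(W_\xi)\,\partial_aW_\xi\|_{L^2}\leq\ell^Ce^{-\ell}.
\end{equation}

\subsection{Linear analysis}

\begin{lemma}\label{le:lin}
For large $\ell$, the operator $\mathcal E''(W_\xi)$, followed by the orthogonal projection on $T_\xi^\perp$, is an isomorphism from $H^2\cap T_\xi^\perp$ onto $T_\xi^\perp$. Its inverse is bounded independently of $\ell$ and $\xi$.
\end{lemma}

\begin{proof}
For $j\geq1$, let $\chi_j$ be a cutoff function equal to $1$ on $D(z_j,\ell/4)$, supported in $D(z_j,\ell/3)$, with first and second derivatives $\mathcal O(1/\ell)$. Set $\chi_0:=1-\sum_{j\geq1}\chi_j$, and let $v\in H^2\cap T_\xi^\perp$.

On the support of $\chi_j$, the coefficients of $\mathcal E''(W_\xi)$ are exponentially close to those of $\mathcal E''(U_j)$ if $j\geq1$, and to those of $1-\Delta$ if $j=0$. The component of $\chi_jv$ in the kernel of $\mathcal E''(U_j)$ is $\mathcal O(e^{-\ell/5}\|v\|_{L^2})$. At most two of the $\chi_j$ are nonzero at any point, and $N\leq\ell^C$. Therefore
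\[
\|v\|_{H^2}^2\leq C\sum_{j\geq0}\|\chi_jv\|^2_{H^2}\leq C\,\|\mathcal E''(W_\xi)v\|_{L^2}^2+o(1)\,\|v\|_{H^2}^2 .
\]
By (\ref{eq:err}), the component of $\mathcal E''(W_\xi)v$ in $T_\xi$ is $o(1)\|v\|_{L^2}$. This gives the estimate, and surjectivity follows from self-adjointness.
\end{proof}

\subsection{The reduced energy}
By Lemma~\ref{le:lin}, (\ref{eq:err}) and the contraction principle, there is a unique small $v_\xi\in H^2\cap T_\xi^\perp$ such that $u_\xi:=W_\xi+v_\xi$ satisfies
\begin{equation}\label{eq:proj}
\mathcal E'(u_\xi)=\sum_at_a(\xi)\,\partial_aW_\xi
\end{equation}
for some real numbers $t_a(\xi)$. Moreover $\|v_\xi\|_{H^2}\leq\ell^Ce^{-\ell}$. By the implicit function theorem, $v_\xi$ is smooth in $\xi$. Differentiating (\ref{eq:proj}) and the orthogonality conditions, we see that its derivatives of any given order are bounded by a power of $\ell$. The function
\[
\tilde E(\xi):=\mathcal E(u_\xi)-N\,\mathcal E(u_0)
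\]
is invariant, by uniqueness of $v_\xi$.

\begin{lemma}\label{le:exp}
For large $\ell$, the first and second differentials of $\tilde E-E$ have norm at most $e^{-1.05\,\ell}$ when $|\xi-\xi^0|\leq1/2$.
\end{lemma}

\begin{proof}
We have $\mathcal E(u_\xi)=\mathcal E(W_\xi)+\mathcal O(\ell^Ce^{-2\ell})$. In the expansion of $|W_\xi|^4$, a term in which no bump appears three times is a product of two pairs of different bumps, so its integral is $\mathcal O(e^{-1.8\,\ell})$. Using the equation satisfied by $u_0$ in the quadratic terms, we get
\[
\mathcal E(W_\xi)=N\mathcal E(u_0)-\sum_{i<j}K(|z_i-z_j|)\cos(\theta_i-\theta_j)+\mathcal O(\ell^Ce^{-1.8\,\ell}),
\]
where $K:=u_0^3*u_0$. This radial function solves $(1-\Delta)K=g$, where $g:=u_0^3*u_0^3$ is positive and $\mathcal O(e^{-2r})$. Hence
\[
K(r)=K_0(r)\int_0^rI_0\,g\,t\,dt+I_0(r)\int_r^\infty K_0\,g\,t\,dt=c_0K_0(r)+\mathcal O(e^{-2r}),
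\]
with $c_0:=\int_0^\infty I_0\,g\,t\,dt>0$. This is the constant in the definition of $\Psi$.

By Proposition~\ref{pr:conf}(i), it follows that $|\tilde E-E|\leq\ell^Ce^{-1.1\,\ell}$ on the unit ball centered at $\xi^0$. The derivatives of order $100$ of $\tilde E-E$ are bounded by $\ell^C$. We conclude by applying, along segments of length $1$, the interpolation inequality
\[
\|f'\|_\infty+\|f''\|_\infty\leq C\big(\|f\|_\infty+\|f\|_\infty^{0.98}\,\|f^{(100)}\|_\infty^{0.02}\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:nls}}
Since $\|D^3E\|\leq\ell^Ce^{-\ell}$, Lemma~\ref{le:pert} applies to $E$ and $\tilde E$, with $r$ a negative power of $\ell$. We obtain a critical point $\xi$ of $\tilde E$ at which the kernel of $D^2\tilde E$ has dimension $4$. Set $u:=u_\xi$.

The matrix
\[
\langle\partial_au_\xi,\partial_bW_\xi\rangle=\langle\partial_aW_\xi,\partial_bW_\xi\rangle-\langle v_\xi,\partial_a\partial_bW_\xi\rangle
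\]
is invertible. This has two consequences. First, $D\tilde E(\xi)=0$ and (\ref{eq:proj}) force $t_a(\xi)=0$, so $u$ solves (\ref{eq:nls}). Like any $H^2$ solution, it is smooth and decays exponentially with its derivatives. Second,
\[
H^2={\rm Span}\{\partial_au_\xi\}\oplus(H^2\cap T_\xi^\perp).
\]
Differentiating (\ref{eq:proj}) gives $\mathcal E''(u)\,\partial_au_\xi\in T_\xi$, so these two spaces are orthogonal for $\mathcal E''(u)$. On the first, $\mathcal E''(u)$ is $D^2\tilde E(\xi)$. On the second, it is nondegenerate by Lemma~\ref{le:lin}. Hence the kernel of $\mathcal E''(u)$ has dimension $4$.

Let $\Gamma$ be the group of isometries which preserve $|u|$. The function $|u|$ is uniformly close to $u_0({\rm dist}(\cdot,\{z_j\}))$. So each $\gamma\in\Gamma$ maps every $z_i$ within distance $1$ of some $z_j$. By Proposition~\ref{pr:conf}(i), it induces an automorphism of the graph. As the numbers $n_e$ are pairwise different, this automorphism preserves each subdivided edge, and hence fixes the $16$ vertices. Thus every element of $\Gamma$ moves these $16$ points by at most $1$.

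On the other hand, $\Gamma$ fixes the barycenter of $|u|^2$. If it were nontrivial, it would contain a reflection, or a rotation of angle between $2\pi/3$ and $\pi$. Such an isometry moves one of the $16$ points by a distance at least of order $\kappa$. So $\Gamma$ is trivial.

In particular, no nonzero Killing field annihilates $|u|^2$. The four elements of the kernel listed in the introduction are therefore independent, and $u$ is nondegenerate. Finally, $\|u\|_{L^2}^2=N\|u_0\|_{L^2}^2+o(1)$ tends to infinity with $\ell$. \qed

\section{Expansion of the water wave equations}

From now on $h\in[2,\infty]$ and $c^2\leq3$, and the constants do not depend on $h$, $c$ or $\e$. We write $\eta(x)=\int\hat\eta(k)e^{ik\cdot x}dk$ and $\langle k\rangle:=(1+|k|^2)^{1/2}$. Let $\mathcal X$ be the space of real functions such that $\langle k\rangle^2\hat\eta\in L^1\cap L^2$. A $j$-linear operator has the {\em symbol} $f$ if it maps $(\eta_1,\dots,\eta_j)$ to
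\[
\int f(k^1,\dots,k^j)\prod_{i=1}^j\hat\eta_i(k^i)\,e^{ik^i\cdot x}\,dk^i .
\]

\begin{lemma}\label{le:ww}
There exists $\delta>0$ such that, if $\eta\in\mathcal X$ and $\|\langle k\rangle^2\hat\eta\|_{L^1}<\delta$, then (\ref{eq:neu}) has a solution $\varphi$ whose gradient is in $L^2$, is continuous up to the boundary and tends to $0$ at infinity. The left hand side of (\ref{eq:ber}) is then
\[
\mathcal F(\eta)=\sum_{j\geq1}\mathcal F_j(\eta,\dots,\eta),
\]
where the symmetric operators $\mathcal F_j$ have symbols $f_j$ with the following properties~:
\begin{itemize}
\item[(i)] $|f_j|\leq C^j\prod_i\langle k^i\rangle^2$, and
\[
f_1(k)=1+|k|^2-c^2\,\frac{k_1^2}{|k|}\coth(h|k|).
\]
\item[(ii)] The symbols $f_j^*$ corresponding to $h=\infty$ and $c^2=2$ are continuous, and
\[
|f_j-f_j^*|\leq C^j\big(h^{-1}+|c^2-2|\big)\prod_i\langle k^i\rangle^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
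Fix a smooth function $\rho$ with $\rho(0)=1$ and $\rho(y)=0$ for $y\leq-1$. On the flat domain $\Omega_0$, set $\phi(x,y):=\varphi(x,y+\rho(y)\eta(x))$ and $F:=\nabla\phi$. The gradient of $\varphi$ becomes
\[
MF:=\Big(\nabla_x\phi-\frac{\rho\,\nabla\eta}{1+\rho'\eta}\,\partial_y\phi,\ \frac{\partial_y\phi}{1+\rho'\eta}\Big).
\]
The Dirichlet integral becomes $\int(I+Q)F\cdot F$, where $I+Q:=(1+\rho'\eta)M^tM$. The matrices $M-I$ and $Q$ vanish for $y\leq-1$. They are power series in $(\eta,\nabla\eta)$, without constant term, which converge near $0$ uniformly in $y$.

Let $\Pi$ be the orthogonal projection of $L^2(\Omega_0)^3$ on the closure of the gradients of functions in $C_c^\infty(\overline{\Omega_0})$. The weak form of (\ref{eq:neu}) is $F+\Pi QF=\mathcal B\eta$, where $\mathcal B$ has the symbol
\[
\mathcal B_k(y)=(ik,\partial_y)\,\frac{ik_1}{|k|}\Big(e^{|k|y}+\frac{2\cosh(|k|y)}{e^{2h|k|}-1}\Big).
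\]
We have $\mathcal B\eta\in L^2(\Omega_0)^3$, and for small $\delta$ the solution is
\begin{equation}\label{eq:series}
F=\sum_{j\geq0}(-\Pi Q)^j\,\mathcal B\eta .
\end{equation}

The Neumann Green function of $|k|^2-\partial_y^2$ on $(-h,0)$ is
\[
G_k(y,y')=\frac{e^{-|k||y-y'|}+e^{|k|(y+y')}}{2|k|}+\frac{2\cosh(|k|y)\cosh(|k|y')}{|k|\,(e^{2h|k|}-1)} .
\]
After a Fourier transform in $x$, the projection $\Pi$ acts by
\[
(\Pi_kH)(y)=H_3(y)\,e_3+\int\pi_k(y,y')\,H(y')\,dy',
\]
where $\pi_k=(ik,\partial_y)\otimes(-ik,\partial_{y'})\,G_k$ for $y\neq y'$.

Because of the support of $Q$, the restriction of (\ref{eq:series}) to $-1\leq y\leq0$ only involves the action of $\Pi_k$ on $C([-1,0];\C^3)$. We use the norm of this space. When $h=\infty$, we have $|\pi_k|\leq C|k|e^{-|k||y-y'|}$ and $|\mathcal B_k|\leq C|k|$. So $\Pi_k$ is bounded uniformly in $k$, and both $\Pi_k$ and $\mathcal B_k$ are continuous in norm with respect to $k\in\R^2$. This includes $k=0$, where $\Pi_0H=H_3e_3$ and $\mathcal B_0=0$. When $2\leq h<\infty$, the additional terms in $\pi_k$ and $\mathcal B_k$ are bounded by
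\[
\frac{C|k|\,e^{2|k|}}{e^{2h|k|}-1}\leq\frac{C|k|}{\sinh(h|k|)}\leq\frac Ch .
\]

We now expand $Q$ in (\ref{eq:series}) and collect the terms of degree $j$ in $\eta$. This gives a symbol, with values in $C([-1,0];\C^3)$, which is bounded by $C^j\prod\langle k^i\rangle$. It is continuous for $h=\infty$, and it differs from its value at $h=\infty$ by at most $C^jh^{-1}\prod\langle k^i\rangle$. Inserting $MF|_{y=0}$ in (\ref{eq:ber}) and expanding the curvature, we get (i) and (ii).

The same bounds show that $\int\sup_{-1\leq y\leq0}|\hat F(k,y)|\,dk<\infty$. So $F$ is continuous in this layer and tends to $0$ as $|x|\to\infty$. Below the layer, $\nabla\varphi$ tends to $0$ because it is harmonic and square integrable (we reflect across the bottom if $h<\infty$).
\end{proof}

The problem has a classical variational structure, see \cite{BGSW}. By (\ref{eq:series}), the function
\[
\mathcal K(\eta):=\frac12\int_{\Omega_\eta}|\nabla\varphi|^2=\sup_\psi\Big(\int_{\R^2}\partial_1\eta\;\psi(x,\eta(x))\,dx-\frac12\int_{\Omega_\eta}|\nabla\psi|^2\Big)
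\]
is smooth on the subset of $\mathcal X$ considered in Lemma~\ref{le:ww}. Hadamard's formula amounts to differentiating the last expression at the maximizer. After an integration by parts, it gives
\[
D\mathcal K(\eta)\dot\eta=-\int\Big(\partial_1\varphi+\frac12|\nabla\varphi|^2\Big)\Big|_{y=\eta}\,\dot\eta\,dx .
\]
Hence $\mathcal F$ is the $L^2$ gradient of the translation invariant functional
\[
J(\eta):=\int_{\R^2}\Big(\frac12\eta^2+\sqrt{1+|\nabla\eta|^2}-1\Big)dx-c^2\,\mathcal K(\eta).
\]

We also need the values of $f_2^*$ and $f^*_3$ at integer multiples of $e_1=(1,0)$. For a $2\pi$-periodic profile $\eta(x_1)$, the series (\ref{eq:series}), with $\Pi_0H=H_3e_3$, gives the periodic potential whose gradient decays as $y\to-\infty$. These values can therefore be read from the following computation, which goes back to Wilton \cite{Wi}.

\begin{lemma}\label{le:stokes}
Let $h=\infty$, $c^2=2$ and $\eta=a\cos x_1+b\cos2x_1$, with $b=\mathcal O(a^2)$. Up to a multiple of $\cos3x_1$ of size $\mathcal O(a^3)$ and to terms $\mathcal O(a^4)$,
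\[
\mathcal F(\eta)=\Big(2ab+\frac58a^3\Big)\cos x_1+(b+a^2)\cos2x_1 .
\]
\end{lemma}

\begin{proof}
We write $\varphi=-\sum_{j\geq1}A_je^{jy}\sin jx_1$, with $A_j=\mathcal O(a^j)$. The last equation in (\ref{eq:neu}) says that $\eta-\sum A_je^{j\eta}\cos jx_1$ is constant. We find that $A_1=a+\mathcal O(a^3)$, that $A_2=b-a^2/2+\mathcal O(a^4)$, and that the constant is $-a^2/2+\mathcal O(a^4)$. To the stated accuracy, we have on the surface
\begin{align*}
-\partial_1\varphi&=\tfrac12a^2+(a+aA_2)\cos x_1+(b+A_2)\cos2x_1,\\
\tfrac12|\nabla\varphi|^2&=\tfrac12a^2+(a^3+2aA_2)\cos x_1 .
\end{align*}
The first two terms in (\ref{eq:ber}) give $(2a-\frac38a^3)\cos x_1+5b\cos2x_1$. It remains to insert these three expressions in (\ref{eq:ber}).
\end{proof}

\section{Reduction to an equation for the envelope}

We set $c^2=(1-\e^2)c_h^2$. In what follows, limits and symbols $o(1)$ refer to $(\e,1/h)\to(0,0)$, with no relation between the two parameters.

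Let $\chi$ be the Fourier multiplier by the characteristic function of the two discs $|k\mp k_he_1|<1/10$. When $\e=0$, the symbol $f_1$ is nonnegative and vanishes at $\pm k_he_1$. As $h\to\infty$ it converges, smoothly near these discs, to
\[
f_1^*(k)=(|k|-1)^2+2\,k_2^2/|k| .
\]
Together with Lemma~\ref{le:ww}(ii), this shows that $f_1\geq\langle k\rangle^2/C$ outside the discs. We define
\[
A_0(q):=2+q_1^2+2q_2^2,\qquad
A(q):=\begin{cases}\e^{-2}f_1(k_he_1+\e q)&\text{if }|\e q|<1/10,\\ A_0(q)&\text{otherwise.}\end{cases}
\]
By Taylor's formula, $\langle q\rangle^2/C\leq A\leq C\langle q\rangle^2$, and $A\to A_0$ locally uniformly. Using the same letters for the corresponding Fourier multipliers, we deduce that
\begin{equation}\label{eq:A}
\|A^{-1}-A_0^{-1}\|_{L^2\to H^{3/2}}\to0 .
\end{equation}
For $\zeta\in H^{3/2}(\R^2;\C)$, let $\zeta^\flat$ be the part of $\zeta$ with frequencies $|\e q|<1/10$, and set
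\[
(\mathcal T\zeta)(x):=\e\,\Re\big(e^{ik_hx_1}\,\zeta^\flat(\e x)\big).
\]

\begin{proposition}\label{pr:red}
Fix a ball $\mathcal U$ centered at $0$ in $H^{3/2}(\R^2;\C)$. If $\e$ and $1/h$ are small enough, there exist smooth maps $\mathcal N:\mathcal U\to L^2$ and $I:\mathcal U\to\R$ such that~:
\begin{itemize}
\item[(i)] $\mathcal N$ converges to $\mathcal N_0(\zeta):=-\frac{11}8|\zeta|^2\zeta$ in $C^1(\mathcal U;L^2)$.
\item[(ii)] $DI(\zeta)\dot\zeta=\langle A\zeta+\mathcal N(\zeta),\dot\zeta\rangle$, and $I$ is invariant under the transformations $\zeta\mapsto e^{-ik_h\tau_1/\e}\,\zeta(\cdot-\tau)$, for $\tau\in\R^2$.
\item[(iii)] If $\zeta\neq0$ and $A\zeta+\mathcal N(\zeta)=0$, there is a fully localized solitary wave $\eta$ with
\[
\|\eta-\mathcal T\zeta\|_{L^\infty}+\e\,\|\eta-\mathcal T\zeta\|_{L^2}\leq C\e^2 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
We use the norms
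\[
\|f\|_{\e,m}:=\|\langle k\rangle^m\hat f\|_{L^1}+\e\,\|\langle k\rangle^m\hat f\|_{L^2}.
\]
By Lemma~\ref{le:ww}(i) and Young's inequality,
\[
\|\mathcal F_j(\eta_1,\dots,\eta_j)\|_{\e,0}\leq C^j\prod_i\|\eta_i\|_{\e,2}.
\]
By scaling, we also have
\begin{equation}\label{eq:scale}
\frac\e C\,\|\zeta^\flat\|_{L^2}\leq\|\mathcal T\zeta\|_{\e,0}\leq\|\mathcal T\zeta\|_{\e,2}\leq C\e\,\|\zeta\|_{H^{3/2}} .
\end{equation}

We write $\eta=\eta_1+\eta_2$, with $\eta_1=\chi\eta$. The equation $(1-\chi)\mathcal F(\eta)=0$ reads
\[
\eta_2=-(1-\chi)\,\mathcal F_1^{-1}\sum_{j\geq2}\mathcal F_j(\eta,\dots,\eta).
\]
The analytic implicit function theorem gives a solution $\eta_2(\eta_1)=\mathcal O(\|\eta_1\|_{\e,2}^2)$, on a ball whose radius does not depend on $\e$ or $h$. The frequencies of $\mathcal F_2(\eta_1,\eta_1)$ lie within distance $1/5$ of $0$ or $\pm2k_he_1$, so $\chi\mathcal F_2(\eta_1,\eta_1)=0$. It follows that
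\begin{equation}\label{eq:cubic}
\mathcal F(\eta_1+\eta_2(\eta_1))=\mathcal F_1\eta_1+\chi\Big(\mathcal F_3(\eta_1,\eta_1,\eta_1)-2\mathcal F_2\big(\eta_1,\mathcal F_1^{-1}\mathcal F_2(\eta_1,\eta_1)\big)\Big)+\mathcal R(\eta_1),
\end{equation}
where $\mathcal R$ is analytic, with uniform bounds, and vanishes to fourth order at $0$.

We take $\eta_1=\mathcal T\zeta$ and define $\mathcal N(\zeta)=\mathcal N(\zeta)^\flat$ by writing (\ref{eq:cubic}) as $\e^2\,\mathcal T(A\zeta+\mathcal N(\zeta))$. By (\ref{eq:scale}), the contribution of $\mathcal R$ to $\mathcal N$ is $\mathcal O(\e)$ in $C^1(\mathcal U;L^2)$.

In the cubic term of (\ref{eq:cubic}), a frequency near $k_he_1$ can only come from two frequencies near $k_he_1$ and one near $-k_he_1$. The contribution of this term to $\mathcal N$ is thus a trilinear operator applied to $(\zeta,\zeta,\bar\zeta)$. By Lemma~\ref{le:ww}, its symbol is bounded and converges locally uniformly to a constant. This constant is the coefficient of $a^3\cos x_1$ in Lemma~\ref{le:stokes}, once the second harmonic has been eliminated by taking $b=-a^2$. It is equal to $-2+\frac58=-\frac{11}8$.

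The difference between the symbol and $-\frac{11}{8}$ is therefore at most $o(1)\prod_i\langle q^i\rangle^{1/4}$. Since $\|\langle q\rangle^{1/4}\hat\zeta\|_{L^1\cap L^2}\leq C\|\zeta\|_{H^{3/2}}$, Young's inequality gives (i).

Next we set
\[
I(\zeta):=2\,\e^{-2}J\big(\mathcal T\zeta+\eta_2(\mathcal T\zeta)\big)+\frac12\,\langle A_0(\zeta-\zeta^\flat),\zeta-\zeta^\flat\rangle .
\]
The function (\ref{eq:cubic}) is orthogonal to all variations of $\eta_2$, and $\int\mathcal T\zeta\;\mathcal T\dot\zeta\,dx=\frac12\langle\zeta^\flat,\dot\zeta^\flat\rangle$. This gives the formula for $DI$. The invariance of $I$ comes from the translation of $\eta$ by $\tau/\e$.

Finally, if $A\zeta+\mathcal N(\zeta)=0$, then $\zeta=\zeta^\flat$, and $\eta:=\mathcal T\zeta+\eta_2(\mathcal T\zeta)$ solves $\mathcal F(\eta)=0$. As an element of $\mathcal X$, it belongs to $C^2\cap H^2$ and tends to $0$ at infinity. Smoothness follows by applying elliptic regularity alternately to (\ref{eq:neu}) and to (\ref{eq:ber}).
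\end{proof}

\section{The existence of waves without any symmetry}

Let $u$ be a nondegenerate solution of (\ref{eq:nls}). We denote by $R_\alpha$ the rotation of angle $\alpha$ and set $S:={\rm diag}(\sqrt2,1)$. For $p=(\alpha,\beta,\tau)\in(\R/2\pi{\bf Z})^2\times\R^2$, the function
\[
\zeta_p(X):=\frac4{\sqrt{11}}\,e^{i\beta}\,u\big(R_\alpha S(X-\tau)\big)
\]
solves $A_0\zeta+\mathcal N_0(\zeta)=0$. The kernel $T_p$ of the self-adjoint operator $A_0+D\mathcal N_0(\zeta_p)$ has as a basis the four derivatives $\partial_a\zeta_p$ with respect to $p$. Our general existence result is the following.

\begin{theorem}\label{th:general}
Let $u$ be a nondegenerate solution of (\ref{eq:nls}). If $\e>0$ and $1/h\geq0$ are small enough, then (\ref{eq:neu})--(\ref{eq:ber}), with $c^2=(1-\e^2)c_h^2$, has a fully localized solitary wave such that
\[
\eta(x)=\e\,\Re\big(e^{ik_hx_1}\,\zeta_{(\alpha,\beta,0)}(\e x)\big)+r(x),\qquad\e^{-1}\|r\|_{L^\infty}+\|r\|_{L^2}=o(1),
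\]
for some angles $\alpha$ and $\beta$ depending on $\e$ and $h$.
\end{theorem}

\begin{proof}
We choose $\mathcal U$ so large that it contains the unit neighborhood of all the $\zeta_p$. For each $p$, we look for $v\in H^{3/2}$ and $t\in\R^4$ such that
\begin{equation}\label{eq:LS}
\zeta_p+v+A^{-1}\Big(\mathcal N(\zeta_p+v)-\sum_at_a\,\partial_a\zeta_p\Big)=0,\qquad\langle v,\partial_a\zeta_p\rangle=0\quad\text{for all } a .
\end{equation}
When $(A,\mathcal N)$ is replaced by $(A_0,\mathcal N_0)$, this system has the solution $(v,t)=(0,0)$. Its linearization there is Fredholm of index $0$, since $\zeta_p$ decays at infinity. It is also injective. Indeed, if $(A_0+D\mathcal N_0(\zeta_p))v$ belongs to $T_p$, it vanishes by self-adjointness, and then $v\in T_p\cap T_p^\perp$. The inverse is bounded uniformly in $p$, by translation invariance and compactness of the torus.

By (\ref{eq:A}) and Proposition~\ref{pr:red}(i), the system (\ref{eq:LS}) is $C^1$ close to this limit system, uniformly in $p$. So it has a unique small solution $(v_p,t(p))$. This solution is smooth in $p$, and $\sup_p\|v_p\|_{H^{3/2}}=o(1)$.

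By uniqueness and Proposition~\ref{pr:red}(ii), the function $\iota(p):=I(\zeta_p+v_p)$ satisfies
\[
\iota(\alpha,\beta-k_h\tau_1/\e,\tau)=\iota(\alpha,\beta,0).
\]
Hence it attains its maximum, at a point of the form $p=(\alpha,\beta,0)$. At this point, for each $b$,
\[
0=\partial_b\iota(p)=\sum_at_a(p)\,\big(\langle\partial_a\zeta_p,\partial_b\zeta_p\rangle-\langle\partial_a\partial_b\zeta_p,v_p\rangle\big).
\]
Since $v_p$ is small, this forces $t(p)=0$. We now apply Proposition~\ref{pr:red}(iii) to $\zeta=\zeta_p+v_p$. The estimate of $r$ follows, because $\zeta=\zeta^\flat$ and $v_p=o(1)$ in $L^2\cap L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We choose $n$ solutions given by Theorem~\ref{th:nls}, with pairwise different $L^2$ norms, and apply Theorem~\ref{th:general} to each of them. The wave associated with $u$ satisfies
\[
\|\eta\|_{L^2}^2=\frac{4\sqrt2}{11}\,\|u\|^2_{L^2}+o(1).
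\]
So the $n$ waves are pairwise non congruent when $\e$ and $1/h$ are small.

Suppose that, along a sequence $(\e,1/h)\to(0,0)$, the wave associated with $u$ is invariant under an isometry $x\mapsto Ox+b$ other than the identity. Since $\eta$ is nonzero and decays, $O\neq I$. Replacing the isometry by one of its powers, we may assume that $O$ is a reflection, or a rotation of angle between $2\pi/3$ and $\pi$. Along a subsequence, $O\to O_*\neq I$ and $\zeta_{(\alpha,\beta,0)}\to\zeta_*:=\zeta_{(\alpha_*,\beta_*,0)}$.

The measure $|\hat\eta|^2dk$ is invariant under $O$, and it converges to a positive multiple of $\delta_{e_1}+\delta_{-e_1}$. So $O_*e_1=\pm e_1$, and $O_*$ is diagonal.

The measure $\e^{-2}\eta(X/\e)^2\,dX$ is invariant under $X\mapsto OX+\e b$. By the Riemann--Lebesgue lemma, it converges to $\frac12|\zeta_*|^2dX$ against bounded continuous functions. Hence $\e b$ stays bounded, and $|\zeta_*|$ is invariant under an isometry with linear part $O_*$.

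Being diagonal, $O_*$ commutes with $S$. It follows that $|u|$ is invariant under an isometry with linear part $R_{\alpha_*}O_*R_{\alpha_*}^{-1}\neq I$. This contradicts the choice of $u$.
\end{proof}

\section{Other speeds and depths}

The thresholds $\e_n$ and $h_n$ depend on $n$. In infinite depth, Theorem~\ref{th:main} shows that the number of non congruent waves without symmetry tends to infinity as $c$ increases to $c_\infty$. It does not show that this number is infinite at one given speed.

We have not treated moderate or small depths either. At a fixed finite depth with weak surface tension, the envelope equation is the Davey--Stewartson equation \cite{BGW1}. Its nonlocal term, which in section~7 is part of the error of size $1/h$, makes distant bumps interact at an algebraic rate. A different construction of the envelope would be needed in that case.

\end{document}
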